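\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\lesa}{\lesssim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lr}[1]{\langle #1 \rangle}

\begin{document}

\title[Schr\"odinger--Poisson in a constant magnetic field]{Long Range Scattering for the Schr\"odinger--Poisson system in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small localised solutions of the Schr\"odinger--Poisson system on $\RR^{1+3}$ with a constant magnetic field decay at the linear rate. Up to a phase of size $(\ln t)^2$, they follow a gyro-averaged planar equation in the time $\ln t$. We also construct the modified wave operators.
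\end{abstract}
\maketitle

\section{Introduction}

We study the Schr\"odinger--Poisson system (or Hartree equation) in a constant magnetic field
\begin{equation}\label{eqn - SP}
 i\p_t u=\tfrac12(-i\nabla-A)^2u+\sigma\big(|X|^{-1}*|u|^2\big)u,\qquad A=(-x_2,x_1,0),
\end{equation}
with data $u(0)=u_0$, where $X=(x,z)\in\RR^2\times\RR$. The interaction is repulsive if $\sigma=1$ and attractive if $\sigma=-1$. Any nonzero constant field can be put in this form by rotating and rescaling. We allow $u$ to take values in a separable complex Hilbert space, so that $\CC$ gives a pure state and $\ell^2$ a mixed state of infinite rank. This is the mean field model for charged quantum particles in a uniform field \cite{Luhrmann}.

Solutions of finite energy are global \cite{Cazenave,Luhrmann}. When $A=0$, small localised solutions decay like $t^{-3/2}$ and scatter after a logarithmic phase correction \cite{HN,KP}. See \cite{GO} for the wave operators, \cite{NY} for mixed states, and \cite{PX,Xie} for recent results with boundaries and external potentials. The magnetic field changes the problem, since there is now dispersion only along the field lines. For \emph{local} nonlinearities with partial confinement, scattering for high powers is due to Antonelli--Carles--Drumond Silva \cite{ACS}. In the cubic case Hani--Thomann \cite{HT}, building on \cite{HPTV}, proved modified scattering to a resonant system.

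For the Coulomb interaction in a magnetic field we know of no earlier result on decay or asymptotics. The difficulty is that a tube of charge of length $t$ generates a potential of size $t^{-1}\ln t$, which is beyond the threshold $t^{-1}$ treated in these works. Moreover, in contrast with the slowly decaying Hartree potentials in \cite{GV}, its leading part has no smoothing effect in the variable $z/t$. The recent work of Yang--You \cite{YY} on long range Hartree equations on the line is set in spaces of Gevrey type.

Here we determine the asymptotic behaviour of all small solutions in a weighted Sobolev space. To state the result, let
$$ H=\tfrac12(-\Delta_x+|x|^2),\qquad \Omega=-i(x_1\p_2-x_2\p_1),\qquad \mc L=H-\Omega, $$
so that $\mc L$ is the Landau Hamiltonian and $\frac12(-i\nabla-A)^2=\mc L-\frac12\p_z^2$. Let $\Sigma$ be the space of functions on $\RR^2$ with norm $\|f\|_\Sigma^2=\|\nabla f\|_{L^2}^2+\|xf\|_{L^2}^2$. If $\mc B$ is a space of functions of $x$, we write $L^p\mc B=L^p(\RR;\mc B)$, and similarly $H^s\mc B$ and $Y\mc B$, where $Y=L^2\cap L^\infty$. Define $W[\rho]=-2\ln|x|*\rho$ on $\RR^2$, and $\mc N(f)=W[|f|^2]f$. The limiting dynamics is
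\begin{equation}\label{eqn - resonant}
 i\p_\tau G=\sigma\mc R(G),\qquad \mc R(f)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\mc L}\mc N\big(e^{-i\theta\mc L}f\big)\,d\theta,
\end{equation}
where $G=G(\tau,x,y)$ and $y\in\RR$ is a parameter. This is a quantum counterpart of the gyro-averaged Vlasov--Poisson model in \cite{BFH}. It conserves $m(y)=\|G(\tau,\cdot,y)\|_{L^2}^2$, and we put
\begin{equation}\label{eqn - phase}
 \Theta_m(t,y)=m(y)(\ln t)^2+\Gamma m(y)\ln t,\qquad \Gamma m(y)=\int_\RR\frac{m(y-h)-m(y)1_{|h|\les1/2}}{|h|}\,dh,
\end{equation}
and
$$ u_G(t,x,z)=\frac1{\sqrt t}\,e^{i\frac{z^2}{2t}-i\sigma\Theta_m(t,\frac zt)}\big(e^{-it\mc L}G\big)\big(\ln t,x,\tfrac zt\big). $$

\begin{theorem}\label{thm - main}
Let $\sigma=\pm1$, $\frac12<s<1$, and $\delta=\frac{2s-1}{80}$. There exists $\epsilon_0>0$ such that if
$$ \epsilon=\|\lr z^su_0\|_{L^2\Sigma}\les\epsilon_0, $$
then \eqref{eqn - SP} has a unique solution $u\in C([0,\infty);L^2\Sigma)$, and for $t\g1$
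\begin{equation}\label{eqn - decay}
 \|u(t)\|_{L^2\Sigma}+t^{\frac12}\|u(t)\|_{L^\infty\Sigma}\lesa\epsilon.
\end{equation}
Moreover there is a solution $G$ of \eqref{eqn - resonant}, with $\|G(0)\|_{Y\Sigma}\lesa\epsilon$ and $m$ H\"older continuous, such that for $t\g 1$
\begin{equation}\label{eqn - scattering}
 \|u(t)-u_G(t)\|_{L^2L^2}+t^{\frac12}\|u(t)-u_G(t)\|_{L^\infty L^2}\lesa\epsilon\,t^{-\delta}.
\end{equation}
Distinct data give distinct solutions $G$.
\end{theorem}

Conversely, every small regular solution of \eqref{eqn - resonant} occurs in this way.

\begin{theorem}\label{thm - wave op}
Let $\sigma$, $s$, $\delta$ be as above. If $G$ solves \eqref{eqn - resonant} and $\epsilon=\|HG(0)\|_{H^1L^2}$ is sufficiently small, then there is a solution of \eqref{eqn - SP} with $\|\lr z^su_0\|_{L^2\Sigma}\lesa\epsilon$ which satisfies \eqref{eqn - scattering}.
\end{theorem}

Theorem \ref{thm - main} requires no symmetry, and no regularity in $z$. The weight is sharp, since in the attractive case \eqref{eqn - decay} fails for $s=\frac12$ (Remark \ref{rem - sharp}). Unlike the case $A=0$, the asymptotics cannot be described by a phase correction alone (Remark \ref{rem - nontrivial}). The proof applies equally to a partial harmonic trap, that is, with $H$ in place of $\mc L$. We do not address large data.

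The proof couples an ODE argument along the rays $z=yt$ with a slowly growing energy, a scheme used by Lindblad--Soffer \cite{LS} and, for a system, by Candy--Lindblad \cite{CL}. We average over nearby rays in the spirit of \cite{IT}, and extract the limiting solution as in \cite{HPTV,HT}. That the Coulomb kernel on a thin tube is close to a large logarithm times a delta function is familiar from the theory of atoms in strong fields \cite{LSY}.

The main step is the energy estimate, Proposition \ref{prop - stability}. A direct argument only gives the bound $\exp(C\epsilon^2\ln^2t)$, which is too weak for the ODE argument. However the logarithm only multiplies the line density $\int|u|^2dx$. At frequency $\lambda$ in $y$, this density oscillates until the time $\lambda^2/\ln\lambda$ and freezes soon afterwards, and we show that the transition costs only a factor $\lambda^{C\epsilon}$, for either sign. A related splitting in time and frequency was used by Banica--Vega \cite{BV} at the threshold $t^{-1}$. See also \cite{KM} for the final state problem for defocusing equations beyond this threshold.

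\section{Self-Similar Coordinates}

Fix $s$ and let $\beta=s-\frac12=40\delta$. Implicit constants depend only on $s$, unless indicated otherwise. We write $f\cdot\bar g$ for the inner product in the target space, $(f,g)=\int_{\RR^2}f\cdot\bar g\,dx$, and $\|\cdot\|$ for the $L^2$ norm in all the spatial variables present. With $\Delta_hf(y)=f(y+h)-f(y)$, we use the norm
$$ \|f\|_{H^s\Sigma}^2=\|f\|_{L^2\Sigma}^2+\int_{|h|\les1}\|\Delta_hf\|_{L^2\Sigma}^2\frac{dh}{|h|^{1+2s}}. $$
Sobolev embedding in $y$ gives
\begin{equation}\label{eqn - holder}
 \|f\|_{Y\Sigma}+\sup_{h\neq0}|h|^{-\beta}\|\Delta_hf\|_{Y\Sigma}\lesa\|f\|_{H^s\Sigma}.
\end{equation}
Since $\Sigma\subset L^p(\RR^2)$ for $2\les p<\infty$, we also have
\begin{equation}\label{eqn - hardy}
 \sup_{x_0}\big\||x-x_0|^{-\nu}f\big\|_{L^2(\RR^2)}\lesa\|f\|_\Sigma,\qquad0\les\nu\les\tfrac34.
\end{equation}

The operators $e^{it\Omega}$ are rotations, so they preserve $\Sigma$ and commute with $H$ and with the nonlinearity. Thus if we let
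$$ u(t,x,z)=t^{-\frac12}e^{i\frac{z^2}{2t}}\big(e^{it\Omega}v\big)(t,x,y),\qquad y=\frac zt, $$
then \eqref{eqn - SP} takes the form
\begin{equation}\label{eqn - v}
 i\p_tv+\frac1{2t^2}\p_y^2v=Hv+\sigma Vv,\qquad V=\mc V[|v|^2],\qquad \mc V[\rho]=\int\frac{\rho(x',y')\,dx'dy'}{\sqrt{|x-x'|^2+t^2(y-y')^2}}.
\end{equation}

The local theory is elementary. The bound $|X|^{-1}\les|x|^{-1}$, together with \eqref{eqn - hardy} and the Hardy--Littlewood--Sobolev inequality from $L^{4/3}(\RR^2)$ to $L^4(\RR^2)$, gives
$$ \big\||X|^{-1}*(f\cdot\bar g)\big\|_{L^\infty}+\big\||X|^{-1}*\nabla_x(f\cdot\bar g)\big\|_{L^\infty L^4}\lesa\|f\|_{L^2\Sigma}\|g\|_{L^2\Sigma}. $$
Hence the nonlinearity is a bounded cubic map on $L^2\Sigma$, where the linear flow is unitary. It follows that \eqref{eqn - SP} is locally well-posed in $L^2\Sigma$, that solutions continue while this norm stays bounded, and that any two solutions bounded by $M$ obey
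$$ \|u_1(t)-u_2(t)\|_{L^2\Sigma}\les e^{CM^2|t-t'|}\|u_1(t')-u_2(t')\|_{L^2\Sigma}. $$
We apply this to $u$ and its Galilean transform $e^{-ihz-ih^2t/2}u(t,x,z+ht)$, which has data $e^{-ihz}u_0$ and corresponds to $v(t,x,y+h)$. Integrating in $h$, we see that if $v$ belongs to $H^s\Sigma$ at one positive time, then it is a continuous function of $t>0$ with values in $H^s\Sigma$. Moreover, for solutions which are small in $L^2\Sigma$,
\begin{equation}\label{eqn - data}
 \|v(1)\|_{H^s\Sigma}\approx\|\lr z^su_0\|_{L^2\Sigma}.
\end{equation}

From now on $t\g1$. To isolate the large part of the potential, we write
$$ \frac1{\sqrt{|x|^2+\zeta^2}}=\frac1{\lr\zeta}+S(x,\zeta),\qquad\text{where}\qquad\int_\RR S(x,\zeta)\,d\zeta=-2\ln|x|. $$
This gives $t\mc V[\rho]=U_t[\int\rho\,dx]+W_t[\rho]$, with
$$ U_t[a](y)=\int_\RR\frac{a(y-h)}{\sqrt{t^{-2}+h^2}}\,dh,\qquad W_t[\rho](x,y)=\int S(x-x',\zeta)\rho\big(x',y-\tfrac\zeta t\big)\,dx'd\zeta. $$
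Splitting the first integral at $|h|=1$ and using Young's inequality, we have
\begin{equation}\label{eqn - U}
 \|U_t[a]\|_{L^\infty}\lesa\ln(2t)\|a\|_Y,\qquad\|U_t[a]\|_{L^2}\lesa\ln(2t)\|a\|_{L^1\cap L^2}.
\end{equation}
More precisely, $U_t$ is the Fourier multiplier with symbol $2K_0(|\xi|/t)$, where $K_0$ is the modified Bessel function, and
\begin{equation}\label{eqn - symbol}
 K_0(|\xi|/t)=\ln_+(t/|\xi|)+\mc O(1)\qquad\text{for all }\xi\neq0.
\end{equation}

\begin{lemma}[Potential Estimates]\label{lem - potential}
Let $p\in\{2,\infty\}$ and $\rho=\Re(f\cdot\bar g)$. Then
\begin{align}
 \|t\mc V[\rho]\|_{L^pL^\infty}&\lesa\ln(2t)\|f\|_{Y\Sigma}\|g\|_{L^pL^2},\label{eqn - K1}\\
 \|\lr x^{-\frac12}W_t[\rho]\|_{L^pL^\infty}&\lesa\|f\|_{L^\infty\Sigma}\|g\|_{L^pL^2},\label{eqn - K2}\\
 \|t\nabla_x\mc V[\rho]\|_{L^pL^\infty}=\|\nabla_xW_t[\rho]\|_{L^pL^\infty}&\lesa\|f\|_{L^\infty\Sigma}\|g\|_{L^p\Sigma}.\label{eqn - K3}
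\end{align}
The bounds on $W_t$ also hold for $W$, at each fixed $y$, and
\begin{equation}\label{eqn - K4}
 \|\lr x^{-\frac12}(W_t-W)[|f|^2]\|_{L^\infty}+\|\nabla_x(W_t-W)[|f|^2]\|_{L^\infty}\lesa t^{-\beta}\|f\|_{H^s\Sigma}^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega(\zeta)=|\zeta|^{-1/2}\lr\zeta^{-1}$. For $|\zeta|\g1$ we have $|S|\lesa\min\{|\zeta|^{-1},\lr x^2|\zeta|^{-3}\}$. Treating $|\zeta|\les1$ and $|\zeta|\g1$ separately, we find that
$$ \frac1{\sqrt{|x|^2+\zeta^2}}\lesa\frac1{\lr\zeta}+|x|^{-\frac12}\omega(\zeta),\qquad|S|\lesa\big(|x|^{-\frac12}+|x|^{\frac12}\big)\omega(\zeta),\qquad|\nabla_xS|\lesa\big(|x|^{-\frac32}+1\big)\omega(\zeta). $$
On the other hand, at each fixed $y$, \eqref{eqn - hardy} gives
$$ |x|^{-\frac12}*|\rho|+\lr x^{-\frac12}\big(|x|^{\frac12}*|\rho|\big)\lesa\|f\|_\Sigma\|g\|_{L^2},\qquad\big(|x|^{-\frac32}+1\big)*|\rho|\lesa\|f\|_\Sigma\|g\|_\Sigma. $$
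As $\omega\in L^1$, Minkowski's inequality and \eqref{eqn - U} imply \eqref{eqn - K1}--\eqref{eqn - K3}. The operator $W$ is given by the same integral as $W_t$, without the shift $\zeta/t$, so it obeys the same bounds. Finally, $(W_t-W)[|f|^2]$ is given by this integral with density $\Delta_{-\zeta/t}|f|^2$. By \eqref{eqn - holder} this gains a factor $|\zeta/t|^\beta$, and \eqref{eqn - K4} follows since $|\zeta|^\beta\omega\in L^1$.
\end{proof}

\section{Pointwise Bounds}

Let $\eta>0$ be small. We call a solution $v$ of \eqref{eqn - v} \emph{$\eta$-admissible} on an interval $I\subset[1,\infty)$ if
$$ \|v(t)\|_{H^s\Sigma}\les\eta t^\delta\quad\text{for all }t\in I,\qquad\text{and}\qquad\|v(t_0)\|_{Y\Sigma}\les\eta\quad\text{for some }t_0\in I. $$
For such a solution we derive an equation along each ray. Fix a real $\varphi\in C_c^\infty(\RR)$ with integral one, let $\varphi_t(y)=t^{1/4}\varphi(t^{1/4}y)$, and define $v^\flat=\varphi_t*v$, where the convolution is in $y$. As $\beta/4=10\delta$, \eqref{eqn - holder} gives
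\begin{equation}\label{eqn - flat}
 \|v-v^\flat\|_{Y\Sigma}+t^{-\frac14}\|\p_yv^\flat\|_{Y\Sigma}+t^{-\frac12}\|\p_y^2v^\flat\|_{Y\Sigma}+t\|(\p_t\varphi_t)*v\|_{Y\Sigma}\lesa\eta t^{-9\delta},
\end{equation}
since in the last three terms the kernel has integral zero. Lemma \ref{lem - potential} then implies that
\begin{equation}\label{eqn - W approx}
 \big\|\lr x^{-\frac12}\big(W_t[|v|^2]-W[|v^\flat|^2]\big)\big\|_{L^\infty}+\big\|t\nabla_xV-\nabla_xW[|v^\flat|^2]\big\|_{L^\infty}\lesa\eta^2t^{-8\delta}.
\end{equation}
We claim that
\begin{equation}\label{eqn - ode}
 i\p_tv^\flat=Hv^\flat+\sigma Vv^\flat+R,\qquad\|R\|_{Y\Sigma}\lesa\eta t^{-1-6\delta}.
\end{equation}
Indeed,
$$ R=i(\p_t\varphi_t)*v-\frac1{2t^2}\p_y^2v^\flat+\sigma\int\varphi_t(h)\,\Delta_{-h}V(y)\,v(y-h)\,dh. $$
The first two terms are controlled by \eqref{eqn - flat}. For the third we use \eqref{eqn - K1} and \eqref{eqn - K3}, which give
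$$ \|\Delta_hV\|_{L^\infty}+\|\nabla_x\Delta_hV\|_{L^\infty}\lesa\eta^2t^{2\delta-1}\ln(2t)|h|^\beta. $$

The equation \eqref{eqn - ode} almost conserves the mass and the transverse energy on each ray.

\begin{lemma}\label{lem - pointwise}
Let $v$ be $\eta$-admissible on $I$, with $\eta$ sufficiently small. Then for $\mc B\in\{L^2,\Sigma\}$ and $t\les t'$ in $I$,
\begin{equation}\label{eqn - almost cons}
 \Big\|\,\|v(t')\|_{\mc B}-\|v(t)\|_{\mc B}\Big\|_Y\lesa\eta t^{-6\delta}.
\end{equation}
In particular $\|v(t)\|_{Y\Sigma}\lesa\eta$ for all $t\in I$.
\end{lemma}
\begin{proof}
By \eqref{eqn - flat} we may replace $v$ with $v^\flat$. Fix $y$ and let $g=v^\flat(t,\cdot,y)$. Since $V$ is real, $|\p_t\|g\||\les\|R\|$, which settles the case $\mc B=L^2$.

Next let $j=\Im(\nabla g\cdot\bar g)$ and $D(g)=\int W[|g|^2]|g|^2dx$. From \eqref{eqn - ode} we obtain $\p_t|g|^2+\nabla\cdot j=2\Im(R\cdot\bar g)$, and
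\begin{align*}
 \p_t\|g\|_\Sigma^2&=-2\sigma\int\nabla_xV\cdot j\,dx+2\Im(R,g)_\Sigma,\\
 \p_tD(g)&=2\int\nabla W[|g|^2]\cdot j\,dx+4\int W[|g|^2]\,\Im(R\cdot\bar g)\,dx.
\end{align*}
(To justify these, apply a spectral cutoff of $H$ to \eqref{eqn - ode} and pass to the limit, using that $\sigma Vg+R$ is continuous in time with values in $\Sigma$.) Define $\mc E=\|g\|_\Sigma^2+\sigma t^{-1}D(g)$. Since $|D(g)|\lesa\|g\|_\Sigma^4\lesa\eta^2t^{2\delta}\|g\|_\Sigma^2$, we have
$$ \mc E=\big(1+\mc O(\eta^2t^{2\delta-1})\big)\|g\|_\Sigma^2. $$
In $\p_t\mc E$ the two terms containing $j$ cancel, up to the error in \eqref{eqn - W approx}. Therefore
$$ |\p_t\mc E^{\frac12}|\lesa\eta^2t^{-1-8\delta}\|g\|_\Sigma+\|R\|_\Sigma. $$
The right hand side is $\mc O(\eta t^{-1-6\delta})$ in $Y$, and so \eqref{eqn - almost cons} follows by integrating in time. The last claim follows by comparing with the time $t_0$.
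\end{proof}

\section{Energy Estimates}

Translates in $y$ of a solution of \eqref{eqn - v} are again solutions. Hence to bound the $H^s\Sigma$ norm it suffices to estimate the difference of two solutions. We do this in both directions of time.

\begin{proposition}\label{prop - stability}
Let $\kappa>0$, and let $\eta$ be sufficiently small depending on $\kappa$. If $v_1$ and $v_2$ are $\eta$-admissible on $I$, then for $\mc B\in\{L^2,\Sigma\}$ and all $t,t'\in I$,
$$ \|v_1(t)-v_2(t)\|_{L^2\mc B}\lesa_\kappa\max\{t,t'\}^\kappa\|v_1(t')-v_2(t')\|_{L^2\mc B}. $$
\end{proposition}

We start with the equations for the difference. Let $w=v_1-v_2$, $b=v_1+v_2$, and $V_\pm=\frac12(V_1\pm V_2)$, so that $V_-=\frac12\mc V[\Re(w\cdot\bar b)]$. Then
\begin{align}
 i\p_tw+\frac1{2t^2}\p_y^2w&=(H+\sigma V_+)w+\sigma V_-b,\label{eqn - w}\\
 i\p_tb^\flat&=(H+\sigma V_+)b^\flat+\sigma V_-w^\flat+R_1+R_2.\notag
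\end{align}
Lemma \ref{lem - pointwise} shows that $w$ and $b$ are $\mc O(\eta)$ in $Y\Sigma$, and so \eqref{eqn - K1} gives
\begin{equation}\label{eqn - V minus}
 \|V_-\|_{L^2L^\infty}\lesa\eta t^{-1}\ln(2t)\|w\|.
\end{equation}
Define real functions $a$ and $c$ of $(t,y)$ by
$$ a+ic=(w,b^\flat),\qquad\text{so that}\qquad\|a\|_{L^1\cap L^2}+\|c\|\lesa\eta\|w\|. $$
Thus $a$ approximates the difference $\Re(w,b)$ of the two line densities. As $H+\sigma V_+$ is symmetric on $L^2_x$,
$$ \p_ta=\Im\Big[-\frac1{2t^2}(\p_y^2w,b^\flat)+\sigma(V_-b,b^\flat)-\sigma(V_-w,w^\flat)-(w,R_1+R_2)\Big]. $$
Since $V_-$ is real, in the two middle terms we may replace $b^\flat$ and $w^\flat$ with $b^\flat-b$ and $w^\flat-w$. In the first term we write $(\p_y^2w,b^\flat)=\p_y^2(w,b^\flat)-2\p_y(w,\p_yb^\flat)+(w,\p_y^2b^\flat)$. Letting $q=\Im(w,\p_yb^\flat)$, we deduce from \eqref{eqn - flat}, \eqref{eqn - ode}, and \eqref{eqn - V minus} that
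\begin{equation}\label{eqn - a}
 \p_ta=-\frac1{2t^2}\p_y^2c+\frac1{t^2}\p_yq+r,\qquad\|q\|\lesa t^{\frac14}\|w\|,\qquad\|r\|\lesa t^{-1-6\delta}\|w\|.
\end{equation}
On the other hand, \eqref{eqn - U} and \eqref{eqn - flat} show that the source term in \eqref{eqn - w} is
\begin{equation}\label{eqn - source}
 V_-b=\frac1{2t}\big(U_t[a]\,b+\mc Tw\big)+\mc O_{L^2}\big(t^{-1-6\delta}\|w\|\big),\qquad\mc Tw=W_t[\Re(w\cdot\bar b)]\,b.
\end{equation}
By \eqref{eqn - K2}, the real linear operator $\mc T$ has norm $\mc O(\eta^2)$ on $L^2$. So the logarithm acts only through $a$, while the potential has dropped out of \eqref{eqn - a}. The next lemma exploits this structure.

\begin{lemma}\label{lem - key}
Let $\eta$ be sufficiently small, $T\g3$, and $L=\ln T$. Let $J\subset I\cap[T,T^2]$ be an interval, and $N=\sup_J\|w\|$. Then for every $t'\in J$,
$$ N\lesa L^5\,T^{C\eta}\big(\|w(t')\|+T^{-\delta}N\big). $$
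\end{lemma}
\begin{proof}
We use repeatedly that $L\lesa t^\delta$ on $J$. Let $P_{\les\lambda}$ be the Fourier multiplier in $y$ with symbol $\chi(\xi/\lambda)$, where $\chi\in C_c^\infty(-2,2)$ is real, even, and equal to one on $[-1,1]$. Let $P_\lambda=P_{\les\lambda}-P_{\les\lambda/2}$ and $f_\lambda=P_\lambda f$. We take $\lambda=2^kT^{1/4}$ with $k\g1$, so that $\lambda^{-\beta}\les t^{-5\delta}$ on $J$.

\smallskip
\emph{Frequency localisation.} The operator $P_\lambda$ is an average of translations against a real kernel $\lambda\psi(\lambda h)$, with $\psi$ a Schwartz function. Hence if conjugation with the translation by $h$ changes a real linear operator by at most $M|h|^\beta$ in norm, then its commutator with $P_\lambda$ has norm $\mc O(M\lambda^{-\beta})$. By \eqref{eqn - holder}, Lemma \ref{lem - potential}, and Lemma \ref{lem - pointwise}, this applies with $M\lesa t^\delta$ to $\mc T$, to multiplication by $b$, and to $w\mapsto(w,b)$. It applies with $M\lesa t^\delta\ln(2t)$ to multiplication by $tV_+$.

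In particular, using \eqref{eqn - flat},
\begin{equation}\label{eqn - ac}
 \|a_\lambda+ic_\lambda-(w_\lambda,b)\|\lesa t^{-4\delta}N,\qquad\|a_\lambda\|+\|c_\lambda\|\lesa\eta\|w_\lambda\|+t^{-4\delta}N.
\end{equation}
Let $\ell(t)=\ln_+(t/\lambda)\les2L$. By \eqref{eqn - symbol} we have $\|U_t[a_\lambda]-2\ell a_\lambda\|\lesa\|a_\lambda\|$. Applying $P_\lambda$ to \eqref{eqn - w} and using \eqref{eqn - U}, \eqref{eqn - source}, and \eqref{eqn - ac}, we obtain
\begin{equation}\label{eqn - w lambda}
 i\p_tw_\lambda+\frac1{2t^2}\p_y^2w_\lambda=(H+\sigma V_+)w_\lambda+\frac{\sigma\ell}ta_\lambda b+F_\lambda,\qquad\|F_\lambda\|\lesa\frac{\eta^2}t\|w_\lambda\|+t^{-1-3\delta}N.
\end{equation}
We now split $J$ at the time $t_\lambda=\lambda^2/L$. Either part may be empty.

\smallskip
\emph{The case $t\les t_\lambda$.} From \eqref{eqn - w lambda} and \eqref{eqn - ac},
$$ \p_t\|w_\lambda\|^2=-\frac{2\sigma\ell}t\int a_\lambda c_\lambda\,dy+\mc O\Big(\frac{\eta^2}t\|w_\lambda\|^2+t^{-1-3\delta}N^2\Big), $$
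while \eqref{eqn - a} gives
$$ \p_t\big\||\p_y|^{-1}a_\lambda\big\|^2=\frac1{t^2}\int a_\lambda c_\lambda\,dy+\mc O\big(\lambda^{-1}t^{-\frac74}N^2+\lambda^{-2}t^{-1-6\delta}N^2\big). $$
The two integrals cancel in the derivative of
$$ E_\lambda=\|w_\lambda\|^2+2\sigma t\ell\,\big\||\p_y|^{-1}a_\lambda\big\|^2. $$
In the present range of times we have $t\ell\lambda^{-2}\les2$, $|\p_t(t\ell)|\lambda^{-2}\lesa t^{-1}$, and $\ell\lambda^{-1}t^{-3/4}\lesa L^{1/2}t^{-5/4}$. Together with \eqref{eqn - ac}, this implies that
$$ \big|E_\lambda-\|w_\lambda\|^2\big|\lesa\eta^2\|w_\lambda\|^2+T^{-8\delta}N^2,\qquad|\p_tE_\lambda|\lesa\frac{\eta^2}t\|w_\lambda\|^2+t^{-1-3\delta}N^2. $$
By Gronwall's inequality, for any two times $t_1,t_2\les t_\lambda$ in $J$,
\begin{equation}\label{eqn - early}
 \|w_\lambda(t_1)\|\lesa T^{C\eta^2}\big(\|w_\lambda(t_2)\|+T^{-\delta}N\big).
\end{equation}

\smallskip
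\emph{The case $t\g t_\lambda$.} Now $\lambda^2\les Lt$, and so \eqref{eqn - w lambda}, \eqref{eqn - a}, and \eqref{eqn - ac} give
\begin{align*}
 \big|\p_t\|w_\lambda\|\big|&\lesa\frac{\eta L}t\|a_\lambda\|+\frac{\eta^2}t\|w_\lambda\|+t^{-1-3\delta}N,\\
 \big|\p_t\|a_\lambda\|\big|&\lesa\frac{\eta\lambda^2}{t^2}\|w_\lambda\|+t^{-1-3\delta}N.
\end{align*}
To balance the two couplings, let $\mu(t)=\min\{L,(t/t_\lambda)^{1/2}\}\in[1,L]$ and $Z=\|w_\lambda\|+\mu\|a_\lambda\|$. Then
$$ |\p_tZ|\les\Big(\frac{\mu'}\mu+C\eta\alpha\Big)Z+Ct^{-1-2\delta}N,\qquad\alpha=\frac L{t\mu}+\frac1t+\frac{\mu\lambda^2}{t^2}\les\frac2t+\frac{2L}t\Big(\frac{t_\lambda}t\Big)^{\frac12}. $$
Over $J\cap[t_\lambda,\infty)$, the integral of $\mu'/\mu$ is at most $\ln L$, and the integral of $\alpha$ is at most $6L$. Hence Gronwall's inequality and \eqref{eqn - ac} give, for any two times $t_1,t_2\g t_\lambda$ in $J$,
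\begin{equation}\label{eqn - late}
 \|w_\lambda(t_1)\|\lesa L^2T^{C\eta}\big(\|w_\lambda(t_2)\|+T^{-\delta}N\big).
\end{equation}

\smallskip
\emph{Summation.} Let $B=L^2T^{C\eta}(\|w(t')\|+T^{-\delta}N)$, with $C$ large enough. Combining \eqref{eqn - early}, \eqref{eqn - late}, and \eqref{eqn - ac}, we have $\|a_\lambda\|\lesa B$ on $J$. For the low frequencies $a_{\rm low}=P_{\les T^{1/4}}a$, the equation \eqref{eqn - a} gives $\|\p_ta_{\rm low}\|\lesa t^{-1-6\delta}N$, and so $\|a_{\rm low}\|\lesa B$ as well.

By \eqref{eqn - symbol}, the symbol of $U_t$ is bounded by a multiple of $L\,1_{|\xi|\les T^2}+1+\ln_+(1/|\xi|)$. Only $\mc O(L)$ of the dyadic pieces meet the set $|\xi|\les T^2$, and $\ln_+(1/|\xi|)\in L^2$. Therefore
$$ \|U_t[a]\|\lesa L^2B+\|a\|_{L^1\cap L^2}\lesa L^2B+\eta\|w\|. $$
Returning to \eqref{eqn - w} and \eqref{eqn - source}, we conclude that
$$ \big|\p_t\|w\|\big|\lesa\frac{L^2B}t+\frac{\eta^2}t\|w\|+t^{-1-6\delta}N, $$
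and one more application of Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop - stability}]
We may assume that $\kappa\les\delta$. If $\eta$ is small and $T\g T_0(\kappa)$, the last term in Lemma \ref{lem - key} can be absorbed, and we obtain $N\les T^{\kappa/4}\|w(t')\|$. We apply this on the intervals $I\cap[T_k,T_{k+1}]$, where $T_{k+1}=T_k^2$. On $I\cap[1,T_0]$ we simply use \eqref{eqn - V minus} and Gronwall's inequality. The product of those $T_k$ which do not exceed $\max\{t,t'\}$ is at most $\max\{t,t'\}^2$, and hence
$$ \|w(t)\|\lesa_\kappa\max\{t,t'\}^{\frac\kappa2}\|w(t')\|. $$
This proves the case $\mc B=L^2$. For $\mc B=\Sigma$, we use \eqref{eqn - w}, \eqref{eqn - K3}, and \eqref{eqn - V minus} to obtain
$$ \big|\p_t\|w\|_{L^2\Sigma}\big|\les\|\nabla_xV_+\|_{L^\infty}\|w\|+\|V_-b\|_{L^2\Sigma}\lesa\frac{\eta^2}t\|w\|_{L^2\Sigma}+\frac{\ln(2t)}t\|w\|. $$
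The logarithm multiplies a quantity which is already controlled, so the result follows from Gronwall's inequality.
\end{proof}

We can now prove the first half of Theorem \ref{thm - main}.

\begin{theorem}\label{thm - global}
If $\epsilon=\|\lr z^su_0\|_{L^2\Sigma}$ is sufficiently small, then $v$ exists on $[1,\infty)$ and is $\eta$-admissible there, with $\eta\approx\epsilon$. In particular \eqref{eqn - decay} holds.
\end{theorem}
\begin{proof}
Let $\eta=\Lambda\epsilon$ with $\Lambda$ a large constant. By \eqref{eqn - data}, $v$ is $\eta$-admissible near $t=1$. Suppose that it is $\eta$-admissible on $[1,T]$. Then so are its translates in $y$, as well as the zero solution. Comparing $v$ with each of these by Proposition \ref{prop - stability}, with $\kappa=\delta$, we obtain
$$ \|v(t)\|_{H^s\Sigma}\lesa t^\delta\|v(1)\|_{H^s\Sigma}\lesa\epsilon t^\delta,\qquad1\les t\les T. $$
The constants do not depend on $\Lambda$ or $T$, provided $\Lambda\epsilon$ is small. For large $\Lambda$ this improves the assumed bound by a factor of two, and we conclude by continuity. Lemma \ref{lem - pointwise} then gives \eqref{eqn - decay}.
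\end{proof}

\section{Asymptotic Behaviour}

We first solve the limiting equation. Let $\mc N_\theta(f)=e^{i\theta H}\mc N(e^{-i\theta H}f)$. This is $2\pi$-periodic in $\theta$, as $H$ has integer spectrum, and its average is $\mc R(f)$, as $\mc N$ commutes with rotations. Suppose that $\|f\|_\Sigma,\|g\|_\Sigma\les\varrho$, and write
\begin{equation}\label{eqn - N diff}
 \mc N(f)-\mc N(g)=W[|f|^2](f-g)+W[|f|^2-|g|^2]g.
\end{equation}
Using Lemma \ref{lem - potential}, the bound $\|\lr x^{1/2}f\|^2\lesa\|f\|\|f\|_\Sigma$, and the fact that $W$ is real, we obtain
\begin{equation}\label{eqn - N}
 \|\mc N(f)\|\lesa\varrho^3,\qquad\|\mc N(f)-\mc N(g)\|\lesa\varrho^{\frac52}\|f-g\|^{\frac12},\qquad\big|\Im\big(\mc N(f)-\mc N(g),f-g\big)\big|\lesa\varrho^2\|f-g\|^2.
\end{equation}
The same bounds hold for $\mc N_\theta$ and $\mc R$. In the next lemma $y$ is fixed.

\begin{lemma}\label{lem - resonant}
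For every $G(0)\in\Sigma$, the equation \eqref{eqn - resonant} has a unique solution $G\in C^1(\RR;L^2)\cap L^\infty(\RR;\Sigma)$, and the norms $\|G\|$ and $\|G\|_\Sigma$ are conserved. Two solutions bounded by $\varrho$ in $\Sigma$ satisfy
\begin{equation}\label{eqn - G lip}
 \|G_1(\tau)-G_2(\tau)\|\les e^{C\varrho^2|\tau-\tau'|}\|G_1(\tau')-G_2(\tau')\|.
\end{equation}
If in addition $\|HG_i(0)\|\les\varrho\les1$ for $i=1,2$, then
\begin{equation}\label{eqn - G higher}
 \|HG_i(\tau)\|\lesa\lr\tau\|HG_i(0)\|,\qquad\|G_1(\tau)-G_2(\tau)\|_\Sigma\lesa\lr\tau^2e^{C\varrho^2|\tau|}\|G_1(0)-G_2(0)\|_\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
Uniqueness and \eqref{eqn - G lip} follow from the last bound in \eqref{eqn - N}. Let $\Pi_k=1_{H\les k}$, and let $G^k$ solve the ODE $i\p_\tau G^k=\sigma\Pi_k\mc R(G^k)$ with data $\Pi_kG(0)$. For $f$ in the range of $\Pi_k$ we have $\Im(\mc R(f),f)=0$ and
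$$ \Im(\mc R(f),Hf)=-\frac1{8\pi}\int_0^{2\pi}\p_\theta D(e^{-i\theta H}f)\,d\theta=0. $$
Hence $G^k$ is global and conserves both norms. If $k<k'$ and $\varrho=\|G(0)\|_\Sigma$, then
$$ \big|\p_\tau\|G^k-G^{k'}\|^2\big|\lesa\varrho^2\|G^k-G^{k'}\|^2+\big|\big(\mc R(G^k),(1-\Pi_k)G^{k'}\big)\big|\lesa\varrho^2\|G^k-G^{k'}\|^2+\varrho^4k^{-\frac12}. $$
Thus $G^k$ converges in $L^2$, locally uniformly in $\tau$. By \eqref{eqn - N} the limit is a solution. It conserves $\|G\|$ and satisfies $\|G(\tau)\|_\Sigma\les\|G(0)\|_\Sigma$. Restarting from the time $\tau$ and using uniqueness gives the reverse inequality.

It is enough to prove \eqref{eqn - G higher} for the approximate solutions, which also obey \eqref{eqn - G lip}. We have
$$ \big[H,W[|f|^2]\big]f=-\nabla W[|f|^2]\cdot\nabla f+2\pi|f|^2f, $$
which is $\mc O(\|f\|_\Sigma^3)$ in $L^2$. So $|\p_\tau\|HG_i\||\lesa\|G_i(0)\|_\Sigma^3$, giving the first bound. Next, \eqref{eqn - N diff}, Lemma \ref{lem - potential}, and the inequality $\|\lr x\nabla g\|+\|\lr x^2g\|\lesa\|Hg\|$ imply that
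$$ \big|\p_\tau\|G_1-G_2\|_\Sigma\big|\lesa\varrho^2\|G_1-G_2\|_\Sigma+\varrho\|HG_2\|\,\|G_1-G_2\|. $$
The second bound now follows from the first and \eqref{eqn - G lip}.
\end{proof}

Next we compare solutions of \eqref{eqn - v} with solutions of \eqref{eqn - resonant}. Let $n(t,y)=\|v(t,\cdot,y)\|_{L^2}^2$.

\begin{lemma}\label{lem - compare}
Let $v$ be $\eta$-admissible on $I$, with $\eta$ sufficiently small. Let $m$ be a real function such that
\begin{equation}\label{eqn - m}
 \|m\|_Y+\sup_{h\neq0}|h|^{-\frac\beta2}\|\Delta_hm\|_{L^\infty}+\sup_{t\in I}t^{6\delta}\|n(t)-m\|_Y\lesa\eta^2.
\end{equation}
Let $G$ be any solution of \eqref{eqn - resonant} with $\|G(0)\|_{Y\Sigma}\lesa\eta$, and define $v_G=e^{-i\sigma\Theta_m}e^{-itH}G(\ln t)$. Then for $t\les t'$ in $I$,
$$ \|v(t)-v_G(t)\|_{YL^2}\lesa(t'/t)^{C\eta^2}\|v(t')-v_G(t')\|_{YL^2}+\eta t^{-\delta}. $$
\end{lemma}
\begin{proof}
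The definition \eqref{eqn - phase} gives
$$ U_t[m]-t\p_t\Theta_m=2\big(\operatorname{arsinh}\tfrac t2-\ln t\big)m+\int\Big(\frac1{\sqrt{t^{-2}+h^2}}-\frac1{|h|}\Big)\big(m(y-h)-m(y)1_{|h|\les\frac12}\big)\,dh. $$
The first term is $\mc O(\eta^2t^{-2})$. The integrand is $\mc O(\eta^2|h|^{\beta/2}\min\{|h|^{-1},t^{-2}|h|^{-3}\})$, so the integral is $\mc O(\eta^2t^{-\beta/2})$. By \eqref{eqn - U} it follows that $\|U_t[n]-t\p_t\Theta_m\|_{L^\infty}\lesa\eta^2t^{-5\delta}$. In view of \eqref{eqn - W approx} and \eqref{eqn - ode}, the function $g=e^{i\sigma\Theta_m}e^{itH}v^\flat$ then satisfies
$$ i\p_tg=\frac\sigma t\mc N_t(g)+\widetilde R,\qquad\|\widetilde R\|_{YL^2}\lesa\eta t^{-1-5\delta}. $$
Let $d=g-G(\ln t)$ and $\Phi(t,\theta)=(\mc N_\theta-\mc R)(G(\ln t))$. By \eqref{eqn - N}, for each $y$,
$$ \p_t\|d\|_{L^2_x}^2=\frac{2\sigma}t\Im\big(\Phi(t,t),d\big)+2\Im(\widetilde R,d)+\mc O\Big(\frac{\eta^2}t\|d\|_{L^2_x}^2\Big). $$

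The first term oscillates. Indeed $d$ and $\Phi$ are $\mc O(\eta)$ in $YL^2$. On an interval $[t_1,t_1+2\pi]$, the equations for $g$ and $G$ and the bounds \eqref{eqn - N} show that $d(t)$ and $\Phi(t,\theta)$ differ from $d(t_1)$ and $\Phi(t_1,\theta)$ by $\mc O(\eta t_1^{-1/2})$ in $YL^2$. Since $\Phi$ has mean zero in $\theta$, the integral of the first term over this interval is $\mc O(\eta^2t_1^{-3/2})$ in $L^1_y\cap L^\infty_y$. Summing over periods, and estimating the last incomplete period trivially, its integral over $[t,t']$ is $\mc O(\eta^2t^{-1/2})$.

Consequently, for $p\in\{2,\infty\}$, the function $Q=\|d\|_{L^pL^2}^2$ satisfies
$$ Q(t)\les Q(t')+C\eta^2t^{-5\delta}+C\eta^2\int_t^{t'}Q(t_1)\frac{dt_1}{t_1}. $$
If $C\eta^2\les\delta$, Gronwall's inequality gives $Q(t)\lesa(t'/t)^{C\eta^2}Q(t')+\eta^2t^{-5\delta}$. Finally we replace $v^\flat$ with $v$ using \eqref{eqn - flat}.
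\end{proof}

\begin{proof}[Proof of Theorem \ref{thm - main}]
By Theorem \ref{thm - global}, $v$ is $\eta$-admissible on $[1,\infty)$ with $\eta\approx\epsilon$. Lemma \ref{lem - pointwise} shows that $n(t)$ has a limit $m$, with $\|n(t)-m\|_Y\lesa\eta^2t^{-6\delta}$. Hence $|\Delta_hm|\lesa\eta^2(t^{-6\delta}+t^\delta|h|^\beta)$ for every $t\g1$. Choosing $t=|h|^{-8}$ when $|h|\les1$, we obtain \eqref{eqn - m}.

Let $t_k=2^k$, and let $G_k$ be the solution of \eqref{eqn - resonant} for which $v_{G_k}(t_k)=v(t_k)$. As the $\Sigma$ norm is conserved, $\|G_k(0)\|_{Y\Sigma}\lesa\eta$. Lemma \ref{lem - compare} gives
\begin{equation}\label{eqn - Gk}
 \|v(t)-v_{G_k}(t)\|_{YL^2}\lesa\eta t^{-\delta},\qquad1\les t\les t_k.
\end{equation}
In particular $\|(G_{k+1}-G_k)(\ln t_k)\|_{YL^2}\lesa\eta t_k^{-\delta}$, and so $\|(G_{k+1}-G_k)(0)\|_{YL^2}\lesa\eta t_k^{-\delta/2}$ by \eqref{eqn - G lip}. Thus $G_k(0)$ converges in $YL^2$ to a limit $G(0)$, and $\|G(0)\|_{Y\Sigma}\lesa\eta$ by Fatou's lemma.

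Using \eqref{eqn - G lip} again, we may let $k\to\infty$ in \eqref{eqn - Gk} to obtain $\|v(t)-v_G(t)\|_{YL^2}\lesa\eta t^{-\delta}$ for all $t\g1$. Letting $t\to\infty$ shows that $m=\|G\|_{L^2_x}^2$. Since $e^{it\Omega}e^{-itH}=e^{-it\mc L}$, this is \eqref{eqn - scattering}.

Finally, if two small solutions have the same $G$, then $\|v_1(t)-v_2(t)\|\lesa t^{-\delta}$. Proposition \ref{prop - stability} with $\kappa=\delta/2$ gives $\|v_1(1)-v_2(1)\|\lesa t^{-\delta/2}$ for every $t$, and so the solutions coincide.
\end{proof}

\begin{remark}\label{rem - sharp}
If $\sigma=-1$, the decay estimate \eqref{eqn - decay} is false for $s=\frac12$. To see this, recall that $\mc L\g1$ and $\mc Le^{-|x|^2/2}=e^{-|x|^2/2}$. For finite energy data, conservation of mass and energy \cite{Cazenave,Luhrmann} shows that
$$ \int\big((\mc L-1)u,u\big)\,dz+\frac12\|\p_zu\|^2-\frac12\int\big(|X|^{-1}*|u|^2\big)|u|^2\,dX $$
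is constant in time. Take $u_0=\alpha e^{-|x|^2/2-z^2/r^2}$ with $r$ large. The first term vanishes, the second is comparable to $\alpha^2r^{-1}$, and the Coulomb integral is at least a multiple of $\alpha^4r\ln r$. So the total is negative if $\alpha^2=C/(r^2\ln r)$ with $C$ large, and then the Coulomb integral stays bounded away from zero. This is incompatible with \eqref{eqn - decay} and \eqref{eqn - K1}. On the other hand $\|\lr z^{1/2}u_0\|_{L^2\Sigma}^2\approx\alpha^2r^2\to0$ as $r\to\infty$.
\end{remark}

\subsection{Wave Operators}
It remains to prove Theorem \ref{thm - wave op}. Let $s'=\frac{1+s}2$ and $\kappa=\frac{\delta(1-s)}{24}$, and define $v_G$ as in Lemma \ref{lem - compare} with $m=\|G(0)\|_{L^2_x}^2$. We have $\|m\|_{L^1\cap H^1}\lesa\epsilon^2$. The symbol of $\Gamma$ differs from $-2\ln|\xi|$ by a constant, so $\|\Gamma m\|_{H^{s'}}\lesa\epsilon^2$. If $\epsilon$ is small, Lemma \ref{lem - resonant} therefore gives, for $|h|\les1$,
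\begin{equation}\label{eqn - vG}
 \|v_G(t)\|_{Y\Sigma}\lesa\epsilon,\qquad\|Hv_G(t)\|\lesa\epsilon\ln(2t),\qquad\|\Delta_hv_G(t)\|_{L^2\Sigma}\lesa\epsilon t^\kappa|h|^{s'}.
\end{equation}

For $T>1$, let $v^T$ be the solution of \eqref{eqn - v} with $v^T(T)=v_G(T)$. We claim that $v^T$ is $\eta$-admissible on $[1,T]$, where $\eta=\Lambda\epsilon$ and $\Lambda$ is a large constant. By \eqref{eqn - vG} this holds near $t=T$. Suppose that it holds on $I=[T_1,T]$. The constants below do not depend on $\Lambda$, $T_1$, or $T$, provided $\Lambda\epsilon$ is small.

As $n(T)=m$, Lemma \ref{lem - pointwise} implies \eqref{eqn - m}, and so Lemma \ref{lem - compare} gives
\begin{equation}\label{eqn - back L2}
 \|v^T(t)-v_G(t)\|_{YL^2}\lesa\eta t^{-\delta},\qquad t\in I.
\end{equation}
To upgrade this to an estimate in $L^2\Sigma$, we use the identity
$$ \|v^T-v_G\|_{L^2\Sigma}^2=\|v^T\|_{L^2\Sigma}^2-\|v_G\|_{L^2\Sigma}^2-4\Re\int(v^T-v_G,Hv_G)\,dy. $$
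The norm $\|v_G(t)\|_{L^2\Sigma}$ is constant and equal to $\|v^T(T)\|_{L^2\Sigma}$. Hence \eqref{eqn - almost cons}, \eqref{eqn - vG}, and \eqref{eqn - back L2} imply that
\begin{equation}\label{eqn - back Sigma}
 \|v^T(t)-v_G(t)\|_{L^2\Sigma}\lesa\eta t^{-\frac\delta3},\qquad t\in I.
\end{equation}

Given $t\in I$ and $0<|h|\les1$, let
$$ t_*=\min\big\{T,\;t\,(\Lambda/|h|)^{\frac3\delta}\big\}\in[t,T]. $$
At the time $t_*$, the difference $v^T-v_G$ either vanishes, or is $\mc O(\epsilon|h|)$ in $L^2\Sigma$ by \eqref{eqn - back Sigma}. In both cases \eqref{eqn - vG} gives $\|\Delta_hv^T(t_*)\|_{L^2\Sigma}\lesa\epsilon t_*^\kappa|h|^{s'}$. We now apply Proposition \ref{prop - stability} backwards from $t_*$. Since $6\kappa/\delta=\frac{1-s}4$, we obtain
$$ \|\Delta_hv^T(t)\|_{L^2\Sigma}\lesa\epsilon\,t_*^{2\kappa}|h|^{s'}\les\Lambda^{\frac12}\epsilon\,t^\delta|h|^{s+\frac{1-s}4}. $$
The same argument with $h=1$, comparing with the zero solution in place of a translate, gives $\|v^T(t)\|_{L^2\Sigma}\lesa\Lambda^{1/2}\epsilon t^\delta$. Thus $\|v^T(t)\|_{H^s\Sigma}\les\frac12\eta t^\delta$ if $\Lambda$ is large, and the claim follows by continuity.

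Finally, if $1\les t\les T<T'$, then Proposition \ref{prop - stability} and \eqref{eqn - back Sigma} give
$$ \|v^T(t)-v^{T'}(t)\|_{L^2\Sigma}\lesa T^\kappa\|v_G(T)-v^{T'}(T)\|_{L^2\Sigma}\lesa\eta T^{\kappa-\frac\delta3}. $$
As $\kappa<\delta/3$, the functions $v^T$ converge to a solution $v$ of \eqref{eqn - v} on $[1,\infty)$. This solution satisfies \eqref{eqn - back L2} and $\|v(1)\|_{H^s\Sigma}\les\eta$. Solving \eqref{eqn - SP} back to $t=0$ and using \eqref{eqn - data}, we obtain Theorem \ref{thm - wave op}. \qed

\begin{remark}\label{rem - nontrivial}
The flow \eqref{eqn - resonant} is not a multiplication by a phase. Indeed, $4\mc R$ is the gradient of the average $\overline D(f)$ of $D(e^{-i\theta H}f)$ over $\theta$. Let $f_k$ be the $L^2$ normalised eigenfunction of $H$ proportional to $(x_1+ix_2)^ke^{-|x|^2/2}$. As $|f_k|$ is radial, Newton's theorem gives
$$ \overline D(f_k)=D(f_k)\les-2\int\ln|x|\,|f_k|^2dx\longrightarrow-\infty\qquad\text{as }k\to\infty. $$
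Hence for large $k$ the function $\overline D$ is not constant on the unit sphere of the span of $f_0$ and $f_k$. So this span contains an $f$ for which $\mc R(f)$ is not a multiple of $f$. By Theorem \ref{thm - wave op}, the corresponding transverse motion occurs for arbitrarily small solutions of \eqref{eqn - SP}.
\end{remark}

\end{document}
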